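# Side-Band Instabilities of Travelling and Standing Waves on Marangoni Rolls with Deformable Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marangoni rolls under a deformable surface can lose stability to long oscillatory modulations. Golovin, Nepomnyashchy, Pismen and Riecke found, for the coupling parameter $s=3$, that this instability can saturate in stable travelling or standing waves. We study these waves in an unbounded layer for all values of the parameters. The interaction coefficients are obtained in closed form, and the waves are constructed as exact solutions. Each wave transports rolls, and this flux couples it to the mean roll wave number and the mean surface level. We prove that all small travelling waves are linearly unstable, and that small standing waves are unstable outside an explicit region contained in $s<1.7$. In particular, neither type is stable at $s=3$. A multiple-scale analysis shows that the remaining region does contain stable standing waves.

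## 1. Introduction

A periodic pattern that is stable in a short box need not survive in a long one, where it can be modulated slowly. The Eckhaus instability [1] is the classical example. A conservation law adds a slow mean mode and can change the outcome completely. This has been shown for steady patterns [2,3] and for travelling patterns with a finite critical wave number [4].

With two conserved quantities there can be a long-wave oscillatory ("conserved-Hopf") instability, whose frequency is quadratic in the wave number [5]. Waves with such dispersion are usually described by coupled Landau equations [6,7]. Greve and Thiele [8] derived a nonlocal amplitude equation of this kind. The selection between travelling and standing waves in conservative systems was recently analysed in [9,10]. These three studies concern periodic domains.

Such an instability occurs in Marangoni convection with a deformable surface. The amplitude $A$ of the short-scale convection and the surface deformation $h$ obey [11]

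$$
A_t=A+A_{xx}-|A|^2A+Ah,\qquad h_t=-mh_{xx}-wh_{xxxx}+s(|A|^2)_{xx}. \tag{1}
$$

Here $m$ measures the distance between the two primary thresholds, $w>0$ the Laplace pressure, and $s>0$ the coupling. The two conserved quantities are the liquid volume and the number of rolls.

Golovin, Nepomnyashchy, Pismen and Riecke [12] found that the rolls $A=\sqrt{1-q^2}\,e^{iqx}$, $h=0$ have a long-wave oscillatory threshold at $q^2=(1+s-m)/(3+s-m)$. For $s=3$, $w=15$, their Landau equations select standing waves when $2.135<m<3.361$ and travelling waves when $3.361<m<3.745$. After adding a second pair of waves, they concluded that some of these solutions are stable against disturbances of any wave number.

Landau equations do not describe disturbances whose relative wave number is as small as the wave amplitude, because the two mean fields then become independent variables. In the present paper we include this range and treat all $m,s,w$. We recover the three numbers above, but find that in an unbounded layer travelling waves are never stable, and standing waves can be stable only at weak coupling.

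Sections 2 and 3 contain proofs, and the result is stated at the end of Section 3. Section 4, which exhibits stable standing waves, is a leading-order asymptotic calculation without remainder estimates. Stability always means linear stability within (1).

## 2. Weakly Nonlinear Waves on Convection Rolls

### 2.1 Oscillatory threshold

Let $\kappa$ be the wave number of the modulation. Put $X=\kappa x$, $\tau=\kappa^2t$ and

$$
|A|^2=(1-q^2)e^{y},\qquad \partial_x\arg A=q(1+u),\qquad h=(1-q^2)H,
$$

$$
\theta=\frac{2q^2}{1-q^2},\qquad \epsilon^2=\frac{\kappa^2}{2(1-q^2)},\qquad W=2(1-q^2)w .
$$

Then (1) becomes exactly

$$
\begin{aligned}
u_\tau&=u_{XX}+y_{XX}+(uy_X)_X,\\
\epsilon^2\left(y_\tau-y_{XX}-\tfrac12y_X^2\right)&=1+H-e^y-\theta\left(u+\tfrac12u^2\right),\\
H_\tau&=\left(-mH-\epsilon^2WH_{XX}+se^y\right)_{XX}.
\end{aligned}\tag{2}
$$

We use the notation

$$
d=s-m,\qquad \theta_0=1+d,\qquad \omega^2=s+md,\qquad \nu=\tfrac12(1+d)(3+d),
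$$

$$
z=i\omega,\qquad n=1+z,\qquad \bar n=1-z .
$$

Note that $\omega^2=d+m\theta_0=s\theta_0-d^2$.

Disturbances of the rolls proportional to $\exp(ipX+p^2\Lambda\tau)$ satisfy, with $\zeta=\epsilon^2p^2$,

$$
\begin{aligned}
\zeta\Lambda^3&+[1+(2-m)\zeta+W\zeta^2]\Lambda^2+\zeta(1+W-2m+2W\zeta)\Lambda\\
&+\omega^2-(m+Wd)\zeta+W\zeta^2=(\theta-\theta_0)(\Lambda-m+W\zeta).
\end{aligned}\tag{3}
$$

For $\theta=\theta_0+\epsilon^2\Theta$, one root is

$$
\Lambda=z+\epsilon^2\left[\alpha\Theta-(\beta+i\beta')p^2\right]+\dots,\tag{4}
$$

$$
\alpha=\frac12+\frac{im}{2\omega},\qquad \beta=\frac{1+W-2m-\omega^2}{2},\qquad \beta'=\frac{(2-m)\omega^2+m+Wd}{2\omega},
$$

with $W$ taken at threshold. Its limiting eigenvector is $(u,y,H)=(1,-n,d-z)$.

We assume throughout that this instability is the one that limits the band of stable rolls:

**(O)** $\theta_0>0$, $\omega^2>0$, $\beta>0$, and at $\theta=\theta_0$ all roots of (3) have negative real parts for every $\zeta>0$.

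This is the situation on the arc CD in Fig. 1 of [12].

### 2.2 Interaction coefficients

The cubic coefficients are found from (2) with $\epsilon=0$ and $\theta=\theta_0$. Eliminate $H$ and consider a harmonic $\exp(ipX+p^2\Lambda\tau)$ with $p\ne0$. Let $f,e,g$ be its coefficients in $p^{-2}(uy_X)_X$, $e^y-1-y$ and $u^2/2$, respectively. Then

$$
(\Lambda+1)u+y=f,\qquad (\Lambda+d)(y+e)+\theta_0(\Lambda-m)(u+g)=0 .
$$

Since $(\Lambda+1)(\Lambda+d)-\theta_0(\Lambda-m)=\Lambda^2-z^2$, the solution is

$$
u=-g+\frac{(\Lambda+d)\,\Phi}{\Lambda^2-z^2},\qquad y=f-(1+\Lambda)u,\qquad \Phi=f+e+(1+\Lambda)g. \tag{5}
$$

At the resonance $\Lambda=z$, the forcing instead adds $p^2(z+d)\Phi/2z$ to the time derivative of the amplitude of $u$.

Two linear waves of unit amplitude, with wave numbers $1$ and $p$, generate harmonics $(u_\pm,y_\pm)$ at the wave numbers $p\pm1$. They are given by (5) with

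$$
\Lambda_+=z\frac{1+p^2}{(1+p)^2},\quad (f,e,g)_+=(n,n^2,1),
$$

$$
\Lambda_-=z\frac{p+1}{p-1},\quad (f,e,g)_-=(1+\Lambda_-,n\bar n,1).
$$

The second harmonic $(u_2,y_2)$ of a single wave is one half of $(u_+,y_+)$ at $p=1$.

At zero wave number, conservation gives $u=H=0$, so $y=-e-\theta_0g$. A unit wave therefore has mean $y=-n\bar n-\theta_0$. For $p=-1$ one gets $u_+=0$ and $y_+=-n^2-\theta_0$, which is also the limit of (5).

At third order, the self-interaction and the action of wave $1$ on wave $p$ are

$$
\begin{aligned}
\Phi_S&=-(2+\bar n)y_2+2zu_2+n\theta_0+\tfrac12n^2\bar n,\\
\Phi_C&=-\left(1+\bar n+\tfrac1p\right)y_++\left(n-\tfrac{\bar n}p\right)u_+-\left(1+n-\tfrac1p\right)y_-+n\left(1+\tfrac1p\right)u_-+n\theta_0 .
\end{aligned}
$$

The corresponding shifts of $\Lambda$ per unit squared amplitude are $S=(z+d)\Phi_S/2z$ and $C(p)=(z+d)\Phi_C/2z$. Writing $C=C(-1)$, we obtain

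$$
\begin{aligned}
S&=\frac{(z+d)(1+z)}{12z^3}\left[-18z-27z^2+2z^3-2z^4+d(-36-36z+z^2+2z^3)\right],\\
C&=\frac{z+d}{2z}\left[-3-z-z^2-z^3+d\left(5+z-\frac3z-\frac9{z^2}\right)\right].
\end{aligned}\tag{6}
$$

Subscripts $r$ and $i$ will denote real and imaginary parts. The real parts are the parts even in $z$:

$$
S_r=\frac{d^2-20d-15}{4}+\frac{3d(3+4d)}{2\omega^2},\qquad
C_r=\frac12\left[d^2+4d-3+\theta_0\omega^2+\frac{3d(3+d)}{\omega^2}\right]. \tag{7}
$$

For general $p$, the denominators in (5) are $-4z^2p(1+p+p^2)/(1+p)^4$ and $4z^2p/(p-1)^2$. The factor $1+p+p^2$ cancels from the even part, leaving

$$
\operatorname{Re}C(p)=c_0+\frac{c_1}{p}-\frac{\nu}{p^2},\tag{8}
$$

$$
\begin{aligned}
c_0&=\frac{\theta_0}{4}\left(5d-9+\omega^2+\frac{27d}{\omega^2}\right)=S_r+\frac{C_r+3\nu}{2},\\
c_1&=\frac14\left(d^2-20d-9-\theta_0\omega^2+\frac{3d(3+7d)}{\omega^2}\right)=S_r+\frac{\nu-C_r}{2}.
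\end{aligned}
$$

At $s=3$, the quantities $S_r+C_r$, $S_r-C_r$ and $S_r$ vanish at $m\approx2.135$, $3.361$ and $3.745$. These are the three boundaries reported in [12].

We also need the possible resonances. Linear waves have frequencies $\pm\omega p^2$. There are no resonant triads of nonzero wave numbers, because $|p_1|=|p_2|+|p_3|$ implies $p_1^2>p_2^2+p_3^2$.

Two waves with $|p|=1$ shift the pair (wave number, frequency$/\omega$) by $(J,L)=(0,0)$, $(\pm2,0)$, $(0,\pm2)$ or $(\pm2,\pm2)$, with independent signs. Solving $(p+J)^2=\pm(p^2+L)$ shows that the nonzero shifts link only two kinds of waves:

- waves with $|p|=1$ among themselves;
- the pair $p=-\tfrac12,\ \tfrac32$, and its mirror image.

The second is a three-to-one resonance of the type noted and neglected in [8].

The forcing of $p=\tfrac32$ by $p=-\tfrac12$, and the reverse forcing, are

$$
\begin{aligned}
\Phi_1&=-(\tfrac13+n)y_++\tfrac53nu_+-(\tfrac43+n)y_2+\tfrac23nu_2-\tfrac12n^3,\\
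\Phi_2&=zy_-+(2\bar n+n)u_--(4+n)\bar y_2-2n\bar u_2-\tfrac12n\bar n^2,
\end{aligned}
$$

where now $\Lambda_+=\Lambda_-=5z$. Explicitly,

$$
\begin{aligned}
8z^2\Phi_1&=-(1+z)\left[z(9+15z-z^2-3z^3)+d(45+39z+7z^2+z^3)\right],\\
24z^2\Phi_2&=z(117-228z+94z^2+16z^3+9z^4)\\
&\quad+d(-135+360z-258z^2-20z^3+13z^4).
\end{aligned}
$$

The product of the two coupling coefficients is

$$
Q=\frac9{16}\left(\frac{z+d}{2z}\right)^2\Phi_1\Phi_2. \tag{9}
$$

### 2.3 Elimination of the non-resonant harmonics

By a *small wave* we mean a family of solutions $V=(u,y,H)$ of (2), $2\pi$-periodic in $X$ and $\Omega\tau$, with $u$ and $H$ of zero spatial mean, such that

$$
\begin{gathered}
V=\epsilon\left[(1,-n,d-z)(a_+e^{iX}+a_-e^{-iX})e^{i\Omega\tau}+\text{c.c.}\right]+\epsilon^2V_2+o(\epsilon^2),\\
\theta=\theta_0+\epsilon^2\Theta+o(\epsilon^2),\qquad \Omega=\omega+\epsilon^2\Omega_2+o(\epsilon^2).
\end{gathered}\tag{10}
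$$

Here $V_2$ is a trigonometric polynomial. The norm is $\sum(1+|j|)|V_{jl}|$, where $V_{jl}$ is the coefficient of $e^{i(jX+l\Omega\tau)}$.

Travelling waves have $(a_+,a_-)=(a,0)$ and standing waves have $(a,a)$, with $a>0$. Solvability requires

$$
i\Omega_2=\alpha\Theta-\beta-i\beta'+a_+^2S+a_-^2C. \tag{11}
$$

The wave is *unstable* if the linearization of (2) about it has a solution

$$
v=\sum_{j,l}v_{jl}\exp[(\lambda+il\Omega)\tau+i(\xi+j)X]
$$

with real $\xi$ and $\operatorname{Re}\lambda>0$.

Let $\operatorname{Re}\lambda\ge0$, and let $(\lambda,\xi)$ lie within $O(\epsilon)$ of $(\lambda_0,\xi_0)$, with $\lambda_0$ imaginary. Call the harmonic $(j,l)$ *resonant* if $\lambda_0+il\omega=\pm i\omega(\xi_0+j)^2$.

We use a Lyapunov–Schmidt reduction of the Bloch problem, as in [3,4,13]. There may be infinitely many resonant harmonics, so an extra estimate is needed. It uses the weak damping in (4) together with the separation of small divisors, an idea familiar from [14].

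Put $N=1+|l|+j^2$, and divide the $(j,l)$ components of the three equations (2) by $N$, $1+\epsilon^2N$ and $N+\epsilon^2j^4$, respectively. The equations then define an analytic map in the above norm, with bounds uniform in $\epsilon$. For the two nonlinear terms containing $y_X$, this follows because $(1+|j|)^2/N$ and $\epsilon(1+|j|)/(1+\epsilon^2N)$ are bounded.

The linearized operator has the form $M-\epsilon P-\epsilon^2R$. Here $M$ consists of bounded $3\times3$ blocks $M_{jl}$, and $P,R$ are uniformly bounded. The operator $P$ links only *neighbours*, that is, harmonics differing by $(\pm1,\pm1)$.

Let $\delta_{jl}=\min(1,\|M_{jl}^{-1}\|^{-1})$. For large $N$, and for neighbours with values $\delta,\delta'$, we claim that

$$
\delta\ge c\min(1,\epsilon^2N),\qquad \max(\delta,\delta')\ge cN^{-1/2}, \tag{12}
$$

with $c>0$ independent of $\epsilon$ and $N$.

Since the blocks are bounded, it suffices to estimate their determinants. With $p=\xi+j$ and $\lambda_l=\lambda+il\Omega$, the determinant before division by the weights is

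$$
(\lambda_l+p^2)\,G\,[1+\epsilon^2(\lambda_l+p^2)]+sp^2(\lambda_l+p^2)-\theta p^2G,
$$

where $G=\lambda_l-mp^2+\epsilon^2Wp^4$. Fix a small $c_*>0$.

Suppose first that $\epsilon|p|\ge c_*$. On bounded sets of $(\epsilon^2\lambda_l,\epsilon^2p^2)$, condition (O) keeps the normalized determinant away from zero. At infinity its first term dominates. Hence $\delta\ge c$.

Suppose next that $\epsilon|p|\le c_*$. One root is then close to $-\epsilon^{-2}$. The other two, $\lambda_\pm(p)\approx\pm i\omega p^2$, satisfy $\operatorname{Re}\lambda_\pm\le\epsilon^2p^2(\text{const}-\beta p^2/2)$. Thus

$$
\delta\ge c\min_\pm|\lambda_l-\lambda_\pm(p)|/N .
$$

This can be small only when $N$ is comparable with $p^2$, and the real parts then give the first inequality in (12). Passing to a neighbour changes $\lambda_l$ by $O(1)$ and $\lambda_\pm$ by at least $\omega|p|$. This gives the second inequality.

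Now fix a large $N_0$. At each resonant harmonic with $N\le N_0$, set aside the kernel of the limiting block (the *amplitudes*) and its cokernel (the *solvability conditions*). Define $\delta$ there by the remaining block. Then $\delta$ stays bounded below on $N\le N_0$ as $\epsilon\to0$.

By (12), neighbours with large $N$ satisfy $\delta\delta'\ge c\min(1,\epsilon^2N^{1/2})$. On the remaining components, therefore,

$$
\|\delta^{-1/2}(\epsilon P+\epsilon^2R)\delta^{-1/2}\|\le \text{const}\cdot N_0^{-1/4}+o(1).
$$

A Neumann series solves the remaining equations, analytically in $\lambda$. The inverse has the form $\delta^{-1/2}K\delta^{-1/2}$ with $K$ bounded.

A residual of norm $\rho$ in those equations changes $v$ by $O(\rho/\epsilon^2)$. On the retained resonant harmonics and their neighbours, where $\delta$ is bounded below, the change is only $O(\rho/\epsilon)$. These harmonics enter the solvability conditions with coefficients $O(\epsilon)$, and all others with coefficients $O(\epsilon^2)$. Hence *a residual $\rho$ changes the solvability conditions by only $O(\rho)$.*

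In particular, take $\lambda=\lambda_0+\epsilon^2\sigma$ and $\xi=\xi_0+\epsilon^2\xi_2$ with non-integer $\xi_0$. Alternatively, take $\xi=0$ and disturbances with zero mean of $u$ and $H$. The calculation of Section 2.2 leaves a residual $o(\epsilon^2)$. Any free waves in $V_2$ add no resonant coupling, because there are no triads.

The exact solvability conditions, divided by $\epsilon^2$, thus converge locally uniformly in $\sigma$ to the linearized cubic amplitude equations. By Hurwitz's theorem, *every root of the limiting determinant with $\operatorname{Re}\sigma>0$ gives an instability of the exact wave for all small $\epsilon$.*

### 2.4 Existence of the waves

Restrict (2) to functions of $X+\Omega\tau$ for travelling waves, or to functions even in $X$ for standing waves. Fix $u_{11}=\epsilon a$ and expand $V,\theta,\Omega$ in powers of $\epsilon$. Each order contains finitely many harmonics, and the non-resonant ones are determined algebraically.

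The solvability condition at $(1,1)$ fixes the corrections to $\theta$ and $\Omega$, since $\operatorname{Re}\alpha\ne0$. Travelling waves have no other resonance. For standing waves, the free amplitude at $(j,j^2)$, $j\ge2$, is fixed two orders later by a linear equation with coefficient $j^2\Gamma_j$, where

$$
\Gamma_j=(1-j^2)(\beta+i\beta')+a^2[C(j)+C(-j)-S-C]. \tag{13}
$$

Each $\Gamma_j$ vanishes for at most one $a>0$. If none vanishes, the expansion can be continued to any order.

Truncate it with residual $O(\epsilon^8)$, and treat $\Theta,\Omega_2$ as unknowns. By Section 2.3, the linearization at this approximation has an inverse of norm $O(\epsilon^{-3})$. The contraction principle in a ball of radius $\epsilon^4$ gives an exact solution, which is smooth by parabolic regularity.

Thus small travelling waves exist for every $a>0$, and small standing waves for all but at most countably many $a$.

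## 3. Side-Band Instabilities of the Waves

### 3.1 Instability of the mean level

Take $\xi=\epsilon\eta$ and $\lambda=\epsilon^2\sigma$, with $\eta\neq0$ fixed. The harmonic $(0,0)$ is now resonant. It carries two amplitudes, the mean values $U$ of $u$ and $Z$ of $H$. To leading order the mean of $y$ is $Z-\theta_0U$.

On a uniform background, the long-wave dispersion relation is that of the rolls with $\theta$ replaced by $\theta(1+u)^2e^{-y}$. The mean fields therefore change $\theta$ by

$$
\vartheta=\theta_0[(2+\theta_0)U-Z],\tag{14}
$$

and change $\Lambda$ by $\alpha\vartheta$.

Let $v'$ and $v''$ be the amplitudes at $(1,1)$ and $(-1,-1)$. Their solvability conditions are

$$
-2i\omega\xi\,v'=\epsilon a_+\alpha\vartheta+O(\epsilon^2),\qquad -2i\omega\xi\,v''=\epsilon a_+\bar\alpha\vartheta+O(\epsilon^2).
$$

The same equations hold for the side bands of $a_-$, with $\xi$ replaced by $-\xi$. The other retained amplitudes have detuning of order $\epsilon$ and forcing $O(\epsilon^2)$, so they vanish in the limit.

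A linear wave with wave number $p$ and complex amplitude $B$ has

$$
\langle uy_X\rangle=2\omega p|B|^2. \tag{15}
$$

By the first equation (2), it carries a mean flux of rolls. The side bands of $a_+$ consequently contribute

$$
i\xi\cdot2\omega\epsilon a_+(v'+v'')=-\epsilon^2a_+^2\vartheta+O(\epsilon^3)
$$

to $U_\tau$. For the opposite wave, both the flux and the detuning change sign, so its contribution is $-\epsilon^2a_-^2\vartheta$.

Every nonlinear term in the equation for $U$ carries a factor $\xi$, and every one in the equation for $Z$ carries $\xi^2$. Section 2.3 therefore bounds the errors in these two equations by $O(\epsilon^3)$. With $E=a_+^2+a_-^2$, the limiting system is

$$
\sigma U=-\eta^2(Z-dU)-E\vartheta,\qquad \sigma Z=-\eta^2(dZ-s\theta_0U).
$$

Its determinant gives

$$
\sigma^2+2\nu E\sigma+\eta^2\left[\omega^2\eta^2-\theta_0E(\omega^2-3d)\right]=0. \tag{16}
$$

There is a positive root whenever $0<\eta^2<\theta_0E(\omega^2-3d)/\omega^2$, and Hurwitz's theorem applies as before. Hence *both travelling and standing waves are unstable if*

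$$
\omega^2>3d,\qquad\text{that is,}\qquad m(3+s-m)>2s. \tag{17}
$$

The mechanism is as follows. The flux of rolls damps variations of the local supercriticality, and at long scales it enforces $\vartheta=0$. The level then diffuses with the coefficient

$$
d-\frac{s\theta_0}{2+\theta_0}=\frac{3d-\omega^2}{3+d},
$$

which is negative under (17).

The growth rate is of the same order as that of the waves themselves. However, the unstable disturbances extend over a number of wavelengths of order $1/\epsilon$. Stable waves in shorter boxes are therefore not excluded.

### 3.2 Travelling waves

It remains to consider $\omega^2\le3d$. Then $d>0$, and (7) gives

$$
C_r\ge\tfrac12\left(d^2+5d+\theta_0\omega^2\right)>0 .
$$

Take $\xi=0$. The amplitude mode of the wave has $\sigma=2a^2S_r$. By (11), the counter-propagating wave has $\operatorname{Re}\sigma=a^2(C_r-S_r)$. If $S_r>0$, the first of these grows. If $S_r\le0$, the second grows. So the travelling wave is unstable in this case too.

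### 3.3 Standing waves

At $\xi=0$, the two amplitude modes have $\sigma=2a^2(S_r\pm C_r)$. The wave is therefore unstable if $S_r+C_r>0$.

Next take a disturbance with wave number $p$, where $2p$ is not an integer. Put $b=\beta/a^2$. By (4), (8) and (11), it has $\operatorname{Re}\sigma=a^2\gamma(p)$, where

$$
\gamma(p)=(S_r+\nu)p^2+(p^2-1)(2\nu-bp^2). \tag{18}
$$

The maximum of $\gamma(p)/p^2$ is $S_r+\nu+(\sqrt b-\sqrt{2\nu})^2$. The wave is unstable if this is positive.

Suppose it is not, so that $\gamma_1=\gamma(\tfrac32)\le0$ and $\gamma_2=\gamma(\tfrac12)\le0$. The resonant pair $p=\tfrac32,-\tfrac12$ satisfies

$$
(\sigma/a^2-\gamma_1-i\Delta_1)(\sigma/a^2-\gamma_2-i\Delta_2)=Q. \tag{19}
$$

Its two members have different group velocities. The real detuning $\Delta_1-\Delta_2$ can thus be given any value by the choice of $\xi_2$.

If $(\operatorname{Re}\sqrt Q)^2>\gamma_1\gamma_2$, choose $r>0$ with $(r-\gamma_1)(r-\gamma_2)=(\operatorname{Re}\sqrt Q)^2$. Choose $\operatorname{Im}\sigma$ and the detuning so that the factors in (19) equal $(r-\gamma_k)\sqrt Q/\operatorname{Re}\sqrt Q$, $k=1,2$. This gives a root with $\operatorname{Re}\sigma=a^2r>0$.

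Finally, we bound the region where $\omega^2\le3d$ and $S_r+C_r\le0$. With $T=\omega^2/d\in(0,3]$,

$$
S_r+C_r=\frac{3d^2-12d-21}{4}+\frac{d(1+d)T}{2}+\frac{18+15d}{2T}.
$$

For $d\ge\tfrac32$, the last two terms add up to at least $\sqrt{d(1+d)(18+15d)}>12$, while the first is at least $-33/4$. For $d\le\tfrac32$, the expression decreases in $T$ on $(0,3]$, so it is at least $(9d^2+4d-9)/4$. The region is therefore contained in

$$
0<d\le\frac{\sqrt{85}-2}{9}<0.803,\qquad m\le\frac{2d}{1+d}<0.891 .
$$

We have proved the following.

**Result.** *Assume (O), fix $a>0$, and let $\epsilon$ be sufficiently small.*

*a) Every travelling wave (10) is unstable on the line.*

*b) A standing wave (10) is unstable on the line unless all four inequalities*

$$
\begin{gathered}
m(3+s-m)\le2s,\qquad S_r+C_r\le0,\\
(\sqrt b-\sqrt{2\nu})^2\le-(S_r+\nu),\qquad (\operatorname{Re}\sqrt Q)^2\le\gamma(\tfrac12)\gamma(\tfrac32)
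\end{gathered}\tag{20}
$$

*hold. In particular, every small standing wave is unstable if $s\ge1.7$, if $m\ge0.9$, or if $m\ge s$.*

*In each unstable case there is a disturbance whose growth rate, in the time $t$ of (1), is of order $\kappa^4$.*

## 4. Stable Standing Waves

We now show, by leading-order asymptotics, that the exception in b) cannot be removed. Take

$$
s=1,\qquad m=\tfrac12,\qquad 4\le b\le9,
$$

and $w$ slightly larger than $35/32$. The limit $\epsilon\to0$ is taken with these parameters fixed.

Here $d=\tfrac12$, $\omega^2=\tfrac54$, $W=8w/7$ and $\beta=(W-\tfrac54)/2>0$. All coefficients of (3) at threshold are positive for $\zeta>0$. Its Routh–Hurwitz determinant, divided by $\zeta$, equals $2\beta$ plus positive multiples of $\zeta,\zeta^2,\zeta^3$. Thus (O) holds.

Equations (6)–(8) give the exact values

$$
S=-3.1875+3.495\,i\omega,\quad C=2.6625+0.105\,i\omega,\quad \nu=2.625,\quad c_1=-3.20625 .
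$$

### 4.1 Disturbances with finite detuning

Since $(\sqrt b-\sqrt{2\nu})^2<9/16=-(S_r+\nu)$, we have $\gamma(p)<0$ for all $p\ne0$.

Equation (9) gives $|Q|\approx13.2$, whereas $\gamma_1\gamma_2>19$ throughout $4\le b\le9$. For $\operatorname{Re}\sigma\ge0$, the left side of (19) has modulus at least $\gamma_1\gamma_2$. The resonant pair is therefore damped at every detuning.

### 4.2 Long-wave disturbances

Let $I=\epsilon^2a^2$, and write the two amplitudes as $\sqrt I(1+r_\pm/2)e^{i\phi_\pm}$. Their local wave numbers have magnitudes $1+k_\pm$, where $k_\pm=\pm\partial_X\phi_\pm$.

Expand the dispersion relation (4) about $p=\pm1$, add the shifts $S$, $C(p)$ and $\alpha\vartheta$, and use the flux (15). The linearized modulation equations are

$$
\begin{aligned}
(\partial_\tau\mp2\omega\partial_X)r_\pm&=2\omega\partial_X^2\phi_\pm+\vartheta+2I\left[S_rr_\pm+C_rr_\mp+(\chi-2b)k_\pm-\chi k_\mp\right],\\
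(\partial_\tau\mp2\omega\partial_X)\phi_\pm&=-\tfrac\omega2\partial_X^2r_\pm+\tfrac{m}{2\omega}\vartheta+I(S_ir_\pm+C_ir_\mp),\\
U_\tau&=(Z-dU)_{XX}+2\omega I(r_+-r_-+k_+-k_-)_X,\\
Z_\tau&=(dZ-s\theta_0U)_{XX}.
\end{aligned}\tag{21}
$$

Here $\chi=c_1+2\nu$ is minus the derivative of (8) at $p=-1$. Terms of order $Ik_\pm$ with real coefficients are omitted from the phase equations. They shift frequencies but do not affect the leading growth rates. We write $\nu'=\nu m/\omega=1.05\,\omega$.

*The range $I\ll|\xi|\ll1$.* The modes separate by propagation speed. Those at rest obey (16), and are damped because $\omega^2<3d$.

For the modes moving with a wave, $U=Ir_\pm$ and $Z=0$ to leading order. This is a slaving of the mean field as in [4]. With $\lambda'=\lambda\mp2i\omega\xi$, we get

$$
\lambda'^2-2I(S_r+\nu)\lambda'+\omega\xi^2\left[\omega\xi^2+2I(S_i+\nu')\right]=0 .
$$

These modes are damped because $S_r+\nu<0<S_i+\nu'$.

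*The range $\xi=O(I)$.* Redefine $\sigma$ and $\eta$ by $\lambda=I\sigma$ and $2\omega\xi=I\eta$. Three of the six modes have $k_\pm=Z=0$ at leading order and satisfy

$$
\sigma^3-4S_r\sigma^2+\left[4(S_r^2-C_r^2)+\eta^2\right]\sigma+4\nu\eta^2=0 .
$$

They are damped for $\eta\ne0$, since $S_r^2>C_r^2$ and $-S_r>\nu$. The fourth mode has $r_\pm=\vartheta=0$ at leading order, and $\lambda=-\xi^2(3d-\omega^2)/(3+d)<0$.

The last two are the phase modes, with $\sigma=\pm i\eta$ at leading order. By symmetry it suffices to take $\sigma=i\eta$, $k_+=1$, $k_-=0$. Then $\vartheta=2\nu I(r_+-r_-+1)$, and (21) gives

$$
\begin{aligned}
(S_r+\nu)r_++(C_r-\nu)r_-&=2b-\nu-\chi-\tfrac i2\eta,\\
(C_r+\nu)r_++(S_r-\nu-i\eta)r_-&=\chi-\nu .
\end{aligned}
$$

The phase equation yields $\operatorname{Re}\lambda=-\xi I\operatorname{Im}[(S_i+\nu')r_++(C_i-\nu')r_-]$. With the coefficients rounded,

$$
\operatorname{Re}\lambda=-\frac{I^2\eta^2}{2}\,\frac{41.93-3.82\,b+1.28\,\eta^2}{9.43+0.316\,\eta^2}. \tag{22}
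$$

For $4\le b\le9$ and $\eta\neq0$, this is less than $-I^2\eta^2/3$.

### 4.3 Five-wave resonance

The damping (22) is only of order $I^2$, so one process omitted from (21) must be checked. The products $a_+^3a_-$ and $a_-^3a_+$ resonantly force the free waves $p=\pm2$, since $3-1=2$ and $3+1=2^2$.

The forced amplitudes are $O(I/D)$, where $D=|\Gamma_2|/a^2$. These waves return terms of order $I^2/D$ to the equations for $r_\pm,\phi_\pm$ and to the flux. Such terms matter only for the phase modes at $\xi=O(I)$. Higher resonant harmonics contribute at higher order in $I$.

A uniform phase shift is followed exactly by the forced waves. A phase mode produces a relative mismatch $O(k_+/I)$, uniformly in $\eta$, because the damping rate of these waves is the fixed multiple $|\gamma(2)|$ of $I$. The coefficients of $Ik_+$ in the equations are therefore changed by $O(1/D)$. These changes are real at $\eta=0$, so (22) is changed by $O(I^2\eta^2/D)$.

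By (13), $D\ge3b\beta'/\beta-O(1)$. As $w$ decreases to $35/32$ at fixed $b$, we have $\beta\to0$ while $\beta'$ tends to a positive limit, so $D\to\infty$. The right side of (22) does not depend on $w$ at given $I$ and $\eta$. It therefore dominates the correction when $w$ is close enough to $35/32$.

All the inequalities used are strict, so the calculation gives stable standing waves on an open set of parameters. We do not claim that (20) is sufficient for stability throughout the region it defines.

Thus, near threshold and in an unbounded layer, the oscillatory side-band instability of Marangoni rolls produces no stable small travelling waves. It can produce stable small standing waves, but only in the weak-coupling region (20).
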